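\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[The Euler characteristic of $\Mb_{2,n}$]{A short proof of the formula for the Euler characteristic of $\Mb_{2,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bini--Gaiffi--Polito formula, as corrected by Bini and Harer, for the Euler characteristics of the moduli spaces of stable $n$-pointed curves of genus $2$. We attach a power series to each stable curve in such a way that adding a marked point amounts to differentiation. The formula then follows from a small computation with binary sextics, without any enumeration of graphs.
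\end{abstract}

\maketitle

\section{Introduction}

For $2g-2+n>0$, let $\Mb_{g,n}$ be the coarse moduli space of stable $n$-pointed complex curves of genus $g$, and let $\M_{g,n}$ be the locus of smooth curves. We are interested in the series
\[
K_g(t):=\sum_{n\geq 0,\ 2g-2+n>0}\chi(\Mb_{g,n})\frac{t^n}{n!},
\]
where $\chi$ is the ordinary topological Euler characteristic.

We shall construct a function $w:\Mb_{g,n}\to\mathbb{Q}[[t]]$, with constant term $1$, whose integral with respect to $\chi$ along the fibers of $\Mb_{g,n+1}\to\Mb_{g,n}$ is $dw/dt$. By Taylor's formula, the whole series $K_2$ is then the integral of $w$ over the space $\Mb_{2,0}$ of curves with no marked points.

The results are expressed through the series $D=t+\frac{t^2}{2}+\frac{t^3}{3}+\cdots$ and $E$ defined by
\begin{equation}\label{defD}
D=t+\sum_{n\geq 2}\chi(\M_{0,n+1})\frac{D^n}{n!},\qquad E=\log(1+D).
\end{equation}

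\begin{theorem}\label{genus1}
\[
K_1(t)=\frac{19}{12}D+\frac{23}{24}D^2+\frac{5}{18}D^3+\frac{D^4}{24}-\frac{E}{12}-\frac12\log(1-E).
\]
\end{theorem}

\begin{theorem}\label{genus2}
\begin{align*}
K_2(t)={}&\frac{1}{1440(1+D)^2(E-1)^3}\,\Big[-2D^8(E-1)^2(3E+7)\\
&-48D^7(E-1)^2(E+4)+3D^6(E-1)^2(39E-499)\\
&+30D^5(E-1)^2(73E-233)\\
&+15D^4(631E^3-2640E^2+3395E-1386)\\
&+60D^3(341E^3-1322E^2+1633E-652)\\
&+180D^2(138E^3-519E^2+635E-254)\\
&+360D(45E^3-167E^2+206E-84)\\
&+60(73E^3-270E^2+336E-144)\Big].
\end{align*}
\end{theorem}

The series $K_1$ was first determined by Getzler \cite{Ge}. Theorem \ref{genus2} is the main result of Bini, Gaiffi and Polito \cite{BGP}, with two corrections without which it is false. First, Theorem 1.2 of the arXiv version of \cite{BGP} has $E-1$ for $(E-1)^2$ in the coefficient of $D^8$; this misprint does not occur in the last section of that paper. Second, a term $D^5/4$ is missing from the contribution of the graphs of type $5$, so that $360D^5(1+D)^2(E-1)^3$ must be added inside the brackets. The latter correction is due to Bini and Harer \cite{BH}; see \cite[Remark 5.5]{Co}.

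The proof in \cite{BGP} sums over stable graphs, and needs the Euler characteristics of $\M_{1,n}$, of $\M_{2,n}$ and of many finite quotients of products of moduli spaces. The formula of \cite{BH} holds in every genus and also rests on the stratification by graphs. The recent derivation of Cotti \cite{Co} passes to Hassett spaces by wall crossing, and then applies Burnside's formula to each of the seven stable graphs of genus $2$. Kiem \cite{Ki} obtains the much finer Hodge--Deligne polynomials along the same lines. Our proof uses no sums over graphs or trees, no Hassett spaces, no knowledge of $\M_{1,n}$ or $\M_{2,n}$ beyond the $j$-line, and no list of the automorphism groups in genus $2$. Its inputs are Fubini's formula for $\chi$, the universal curve, and the equation $v^2=f(s)$ of a curve of genus $2$.

Several of the ideas have appeared before. For smooth curves, Gorsky \cite{Go1,Go2} integrates the average of $(1+t)^{\chi(C^\sigma)}$, $\sigma\in\Aut(C)$, over the moduli space of unpointed curves, and in \cite{Go2} he sums over rotations of $\PP^1$ instead of classifying groups. Our function $w$ is modelled on his, and subsections \ref{identity} and \ref{rotations} adapt his count to sextics with double roots. For $\sigma=1$, Lemma \ref{derivative} is a form of the recursion for orbifold Euler characteristics found by Do and Norbury \cite{DN}; see also \cite{WZ}. The factors that we attach to nodes are visible in \cite{BGP}, and are specializations of the edge series of \cite[Theorem B]{Ki}. Taylor's formula is used in a similar way in \cite[\S 3.1]{Ki}. Finally, the curves with a separating node are treated all together, as in \cite{BGP}. The step that shortens the proof is Lemma \ref{derivative} for arbitrary $\sigma$: it accounts for all marked points at once, and lets us handle smooth and nodal sextics in one computation.

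\section{Euler characteristics and the universal curve}\label{tools}

We recall two standard facts. A function $F$ from a complex variety $X$ to a $\mathbb{Q}$-vector space is \emph{constructible} if it takes finitely many values, each on a constructible set. Its integral is $\int_XF:=\sum_\alpha\chi(F^{-1}(\alpha))\,\alpha$, where $\chi$ is extended additively to constructible sets. If $\varphi:X\to Y$ is a morphism, then $\varphi_*F(p):=\int_{\varphi^{-1}(p)}F$ is constructible on $Y$, and Fubini's formula holds (see \cite{M,V}):
\begin{equation}\label{fubini}
\int_XF=\int_Y\varphi_*F.
\end{equation}
For instance, the fibers of $\M_{0,n+1}\to\M_{0,n}$ have $\chi=2-n$, so that
\begin{equation}\label{m0n}
\chi(\M_{0,n})=(-1)^{n-3}(n-3)!.
\end{equation}

The second fact is that the forgetful map $\pi:\Mb_{g,n+1}\to\Mb_{g,n}$ comes from the universal curve \cite{Kn}. We use it in the following form. Let $C$ be a stable $n$-pointed curve, and let $G=\Aut(C)$ be the finite group of automorphisms fixing each marked point. Call the nodes and the marked points \emph{special}. Every $q\in C$ determines a stable $(n+1)$-pointed curve $C_q$:
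\begin{itemize}
\item if $q$ is not special, we mark it;
\item if $q$ is special, we insert at $q$ a line $L\cong\PP^1$ with three special points, one of which is the new marking. The other two are nodes if $q$ was a node, and are a node and the old marking if $q$ was marked.
\end{itemize}
Then $q\mapsto[C_q]$ is a morphism from $C$ onto $\pi^{-1}[C]$ whose fibers are the $G$-orbits, and $\Aut(C_q)$ is the stabilizer $G_q$.

\section{Generating functions and automorphisms}\label{weights}

By \eqref{m0n}, differentiating \eqref{defD} with respect to $t$ gives $D'=1+ED'$. Hence the series
\[
x:=1+D,\qquad y:=\frac{1}{1-E},\qquad z:=\frac{1+x^2}{2},
\]
which have constant term $1$, satisfy
\begin{equation}\label{ode}
x'=y,\qquad y'=y^3/x,\qquad z'=xy.
\end{equation}

\begin{definition}
Let $\sigma$ be an automorphism of a stable pointed curve $C$. Divide its fixed locus $C^\sigma$ into three parts:
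\begin{enumerate}
\item[i)] the fixed points which are not special;
\item[ii)] the marked points, and the fixed nodes whose branches are preserved;
\item[iii)] the fixed nodes whose branches are exchanged.
\end{enumerate}
Let $a,b,c$ be their Euler characteristics. The \emph{weights} of $\sigma$ and of $C$ are
\[
w(C,\sigma):=x^ay^bz^c,\qquad
w(C):=\frac{1}{|\Aut(C)|}\sum_{\sigma\in\Aut(C)}w(C,\sigma).
\]
\end{definition}

The function $w$ on $\Mb_{g,n}$ is constructible. Indeed, take a family of stable curves whose base $S$ is of finite type and maps onto $\Mb_{g,n}$. Its automorphism scheme is finite over $S$ \cite{DM,Kn}, and $a,b,c$ are constructible functions on that scheme, being fiberwise Euler characteristics of constructible sets. So $w$ is constructible on $S$, and hence on its image.

\begin{lemma}\label{derivative}
For every $\sigma\in\Aut(C)$,
\[
\int_{q\in C^\sigma}w(C_q,\sigma)=w(C,\sigma)'.
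\]
\end{lemma}

\begin{proof}
We compute the ratio $w(C_q,\sigma)/w(C,\sigma)$ on each part of $C^\sigma$.

In case i), a nonspecial fixed point becomes a marked point. The ratio is $y/x$.

In case ii), $\sigma$ fixes the three special points of $L$, so it is the identity on $L$. One point of type ii) is replaced by three, and the rest of $L$ has $\chi=-1$. The ratio is $y^2/x$.

In case iii), $\sigma$ exchanges the two nodes on $L$, so it acts on $L$ as a nontrivial involution. The old node is replaced by the two fixed points of this involution: the new marking and one nonspecial point. The ratio is $xy/z$.

Thus the integral is
\[
x^ay^bz^c\Big(a\,\frac yx+b\,\frac{y^2}{x}+c\,\frac{xy}{z}\Big),
\]
which equals $(x^ay^bz^c)'$ by \eqref{ode}.
\end{proof}

\begin{proposition}\label{taylor}
Set $W_{g,n}:=\int_{\Mb_{g,n}}w$. Then
\[
W_{g,n}=\sum_{k\geq0}\chi(\Mb_{g,n+k})\frac{t^k}{k!}.
\]
In particular, $K_1'=W_{1,1}$ and $K_2=W_{2,0}$.
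\end{proposition}

\begin{proof}
Let $G=\Aut(C)$. The fiber of $C\to\pi^{-1}[C]$ through $q$ has $|G|/|G_q|$ points. By \eqref{fubini} and Lemma \ref{derivative},
\[
\pi_*w(C)=\int_{q\in C}\frac{|G_q|}{|G|}\,w(C_q)
=\frac{1}{|G|}\sum_{\sigma\in G}\int_{q\in C^\sigma}w(C_q,\sigma)=w(C)'.
\]
Integrating over $\Mb_{g,n}$, we get $W_{g,n+1}=W_{g,n}'$. Since $w$ has constant term $1$, the $k$-th derivative of $W_{g,n}$ at $0$ is $W_{g,n+k}(0)=\chi(\Mb_{g,n+k})$.
\end{proof}

\section{The generating function in genus $1$}\label{k1}

An automorphism of an elliptic curve $\mathbb{C}/\Lambda$ is multiplication by a root of unity $\zeta$. If $\zeta\neq1$ it has $|1-\zeta|^2$ fixed points, one of which is marked. Hence automorphisms of order $1,2,3,4,6$ have weights $y/x$, $x^3y$, $x^2y$, $xy$, $y$, respectively. The nodal curve $\PP^1/(0\sim\infty)$, marked at $1$, has the two automorphisms $s\mapsto s$ and $s\mapsto1/s$, of weights $y^2/x$ and $xyz$.

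The space $\Mb_{1,1}\cong\PP^1$ consists of a set with $\chi=-1$ where the group has order $2$, of two curves with cyclic groups of orders $4$ and $6$, and of the nodal curve. Therefore
\[
\frac{W_{1,1}}{y}=-\frac{x^{-1}+x^3}{2}+\frac{x^{-1}+x^3+2x}{4}
+\frac{x^{-1}+x^3+2x^2+2}{6}+\frac{x^{-1}y+xz}{2},
\]
that is,
\begin{equation}\label{w11}
W_{1,1}=\frac{y(6y+B)}{12x},\qquad B:=-1+4x+9x^2+4x^3+2x^4.
\end{equation}
Since $K_1'=W_{1,1}$ and $D'=y$, this reads
\[
\frac{dK_1}{dD}=\frac{19+23D+10D^2+2D^3}{12}-\frac{1}{12(1+D)}+\frac{1}{2(1+D)(1-E)}.
\]
Integrating, with $K_1(0)=0$, we obtain Theorem \ref{genus1}. \qed

\section{The generating function in genus $2$}\label{k2}

A curve $C$ of $\Mb_{2,0}$ has at most two components, because $\omega_C$ is ample of degree $2$. If there are two, $\omega_C$ has degree $1$ on each. So $C$ is irreducible, or consists of two lines meeting in three points, or consists of two curves of $\Mb_{1,1}$ glued at their marked points. Let $\Delta$ be the locus of curves of the last kind, and let $U$ be its complement.

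The curves of $U$ have the following classical description (see \cite{Ha}). The canonical system of a stable curve without separating nodes has no base points \cite{Ca}, so it presents $C$ as a double cover $v^2=f(s)$ of $\PP^1$. The branch divisor has degree $6$ and multiplicities at most $2$, its double points lying under the nodes. Conversely, every such divisor defines a curve of $U$ together with its canonical map. Thus the points of $U$ correspond to the $PGL_2$-orbits of these divisors. Moreover, $\Aut(C)$ maps onto the stabilizer $\Gamma\subset PGL_2$ of the branch divisor, with kernel generated by $\tau:v\mapsto-v$.

For $\gamma\in\Gamma$, let $\overline w(C,\gamma)$ be the mean of the weights of its two lifts to $C$. By Proposition \ref{taylor},
\begin{equation}\label{three}
K_2=\underbrace{\int_\Delta w}_{P}
+\underbrace{\int_U\frac{\overline w(C,1)}{|\Gamma|}}_{Q}
+\underbrace{\int_U\frac{1}{|\Gamma|}\sum_{\gamma\neq1}\overline w(C,\gamma)}_{R}.
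\end{equation}
We compute the three terms in turn.

\subsection{Curves with a separating node}

Let $C=C_1\cup C_2$ lie in $\Delta$. An automorphism $(\sigma_1,\sigma_2)$ preserving the components has weight $w(C_1,\sigma_1)w(C_2,\sigma_2)/y$, since two marked points have become one node. If $C_1\not\cong C_2$ there are no other automorphisms. If $C_1\cong C_2$, half of the automorphisms exchange the components; they fix only the separating node, and have weight $z$.

The gluing map $\Mb_{1,1}\times\Mb_{1,1}\to\Delta$ is two-to-one off the diagonal and one-to-one on it. So $w|_\Delta$ is the push-forward of the function $w(C_1)w(C_2)/(2y)$, increased by $z/2$ on the diagonal. The diagonal has $\chi=2$, and \eqref{w11} gives
\begin{equation}\label{P}
P=\frac{W_{1,1}^2}{2y}+z=\frac{y(6y+B)^2}{288x^2}+z.
\end{equation}

\subsection{The identity of $\PP^1$}\label{identity}

Let $U_j\subset U$, $0\leq j\leq3$, be the locus of curves with $j$ nodes. The smooth part of such a curve has $\chi=-2$. The involution $\tau$ fixes $6-2j$ smooth points and exchanges the branches at every node. Hence
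\[
\overline w(C,1)=\tfrac12\big(x^{-2}y^j+x^{6-2j}z^j\big).
\]
Consider the map $\M_{0,6-j}\to U_j$ which takes the first $j$ points as double branch points and the others as simple ones. Since $6-j\geq3$, the group $\Gamma$ acts freely on the labellings of the branch points, so the fiber over $[C]$ has $j!\,(6-2j)!/|\Gamma|$ elements. By \eqref{fubini} and \eqref{m0n},
\[
\int_{U_j}\frac{1}{|\Gamma|}=\frac{\chi(\M_{0,6-j})}{j!\,(6-2j)!}
=-\frac1{120},\ \frac1{12},\ -\frac14,\ \frac16\qquad(j=0,1,2,3).
\]
Therefore
\begin{equation}\label{Q}
Q=-\frac{x^{-2}+x^6}{240}+\frac{x^{-2}y+x^4z}{24}
-\frac{x^{-2}y^2+x^2z^2}{8}+\frac{x^{-2}y^3+z^3}{12}.
\end{equation}

\subsection{The rotations of $\PP^1$}\label{rotations}

An element $\gamma\neq1$ of $\Gamma$ has finite order, hence two fixed points. Call a coordinate $s$ on $\PP^1$ \emph{adapted} to $\gamma$ if these points are $0$ and $\infty$, and $C$ has an equation
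\begin{equation}\label{normal}
v^2=s^ih(s),\qquad h(s)=s^N+\cdots+1.
\end{equation}
Here $i,l\in\{0,1,2\}$ denote the multiplicities of the branch divisor at $0,\infty$, and $N=6-i-l\geq 2$. There are exactly $2N$ adapted coordinates: we choose which fixed point is $0$, and then the condition that the monic polynomial $h$ has constant term $1$ determines $s$ up to an $N$-th root of unity. In such a coordinate $\gamma$ is $s\mapsto\zeta s$ with $\zeta\neq1$. The invariance of the branch divisor means that $h(\zeta s)=h(s)$, which forces $\zeta^N=1$.

For $\zeta^N=1$, $\zeta\neq1$, let $H_{i,l,\zeta}$ be the variety of polynomials $h=s^N+\cdots+1$ with $h(\zeta s)=h(s)$ and with no root of multiplicity $\geq3$. Equation \eqref{normal} maps the disjoint union of these varieties to $U$. The fiber over $[C]$ is the set of pairs $(\gamma,s)$, with $\gamma\neq1$ and $s$ adapted to $\gamma$, modulo $\Gamma$. Since $\Gamma$ acts freely on coordinates, the push-forward of $\overline w/(2N)$ is the integrand of $R$. Thus
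\begin{equation}\label{Rsum}
R=\sum_{i,l}\frac{1}{2N}\sum_{\zeta^N=1,\ \zeta\neq1}\ \int_{H_{i,l,\zeta}}\overline w.
\end{equation}

Without the condition on the roots, the polynomials $h$ form an affine space. If $r$ is a root of multiplicity $\geq3$, so is $\zeta r\neq r$. This happens only for $N=6$, $\zeta=-1$ and $h=(s^2+\lambda)^3$ with $\lambda^3=1$. Hence
\[
\chi(H_{0,0,-1})=1-3=-2,\qquad \chi(H_{i,l,\zeta})=1\ \text{ in all other cases.}
\]

The fixed points of a lift of $\gamma$ lie over $0$ and $\infty$, so its weight is a product of two factors. If $i=1$, the factor at $0$ is $x$. If $i$ is even, $C$ has two local branches over $0$, on which $v/s^{i/2}$ tends to $1$ and to $-1$. According as the lift preserves or exchanges them, the factor is
\[
x^2\ \text{ or }\ 1\quad(i=0),\qquad\qquad y\ \text{ or }\ z\quad(i=2).
\]
Each alternative occurs for one of the two lifts, because $\tau$ exchanges the branches. The same holds at $\infty$, with $l$ in place of $i$ and with the function $v/s^{(6-l)/2}$. When $i$ and $l$ are both even, the ratio of the two functions is $s^{N/2}$. So a lift behaves in the same way over $0$ and $\infty$ if $\zeta^{N/2}=1$, and in opposite ways if $\zeta^{N/2}=-1$.

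In particular $\overline w$ is constant on each $H_{i,l,\zeta}$, and we can read off all the terms of \eqref{Rsum}. In the last column, the rows with $i\neq l$ are counted twice.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{|c|c|c|c|}
\hline
\{i,l\}&N&\sum_\zeta\chi(H_{i,l,\zeta})\,\overline w&\text{contribution to }R\\ \hline
\{0,0\}&6&2\cdot\frac{x^4+1}{2}+(1+1-2)\,x^2&\frac1{12}(x^4+1)\\ \hline
\{0,1\}&5&4\cdot\frac{x(x^2+1)}{2}&\frac25(x^3+x)\\ \hline
\{1,1\}&4&3\cdot x^2&\frac38x^2\\ \hline
\{0,2\}&4&\frac{x^2y+z}{2}+2\cdot\frac{x^2z+y}{2}&\frac18(x^2y+z)+\frac14(x^2z+y)\\ \hline
\{1,2\}&3&2\cdot\frac{x(y+z)}{2}&\frac13x(y+z)\\ \hline
\{2,2\}&2&yz&\frac14yz\\ \hline
\end{array}
\]

\subsection{The sum of the contributions}

We now have $K_2=P+Q+R$ in closed form, and it only remains to rewrite it in terms of $D$ and $E$. Substituting $z=(1+x^2)/2$ in \eqref{P}, in \eqref{Q} and in the table, we find
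\begin{align*}
1440x^2P&=180y^3+60By^2+5B^2y+720x^2+720x^4,\\
1440x^2Q&=120y^3-180y^2+60y-6+15x^2-15x^6-6x^8,\\
1440x^2R&=(540x^2+480x^3+360x^4)\,y\\
&\qquad+210x^2+816x^3+810x^4+816x^5+300x^6.
\end{align*}
Hence $1440x^2K_2=300y^3+p_2y^2+p_1y+p_0$, where
\begin{align*}
p_2&=60(-4+4x+9x^2+4x^3+2x^4),\\
p_1&=5(13-8x+106x^2+160x^3+181x^4+88x^5+52x^6+16x^7+4x^8),\\
p_0&=3(-2+315x^2+272x^3+510x^4+272x^5+95x^6-2x^8).
\end{align*}
With $x=1+D$, these polynomials have the following coefficients:
\[
\begin{array}{|c|r|r|r|r|r|r|r|r|r|}
\hline
&1&D&D^2&D^3&D^4&D^5&D^6&D^7&D^8\\ \hline
p_2&900&2520&1980&720&120&0&0&0&0\\ \hline
p_1&3060&11520&18900&17940&11205&4800&1380&240&20\\ \hline
p_0&4380&16200&24840&20460&9465&2190&117&-48&-6\\ \hline
\end{array}
\]
Since $y=-1/(E-1)$, we conclude that
\[
1440(1+D)^2(E-1)^3K_2=p_0(E-1)^3-p_1(E-1)^2+p_2(E-1)-300.
\]
Column by column, the right-hand side is the expression in brackets in Theorem \ref{genus2}. This completes the proof. \qed

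\medskip

The first coefficients of $K_2$ give the following values; those for $n=5,6$ replace the values $6853$ and $55942$ in the arXiv version of \cite{BGP}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
n&0&1&2&3&4&5&6\\ \hline
\chi(\Mb_{2,n})&6&13&42&181&1004&6883&56392\\ \hline
\end{array}
\]

\end{document}
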